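# Homomorphism Preservation and Definability for Higher-Order Datalog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order Datalog captures the classes $k$-EXPTIME when it is supplied with either an ordering of the input or negation. Its expressive power with neither has remained undetermined. We prove that, for every $k\ge1$, negation-free programs of order $k+1$ express exactly the homomorphism-closed queries in $k$-EXPTIME. The analogous statement for first-order Datalog is known to be false. The result follows from a definability theorem that holds at all types: a family of monotonic relations is definable if and only if it respects the logical relations induced by maps and can be computed within the time bound. Moreover, inequality and universal quantification correspond exactly to restricting the maps to injections and surjections. Finally, we obtain preservation theorems on finite structures, which eliminate negation without increasing the order of a program.

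## 1 Introduction

A founding result of descriptive complexity is that Datalog, with negated input atoms, captures PTIME on ordered databases (Papadimitriou 1985; Grädel 1992). Without order and negation, every Datalog query is closed under homomorphisms. One might hope that Datalog expresses all polynomial-time queries with this property, just as existential positive formulas express all first-order ones (Rossman 2008). This is not so. Afrati et al. (1995) found monotone polynomial-time queries beyond Datalog with inequality. Dawar and Kreutzer (2008) found a homomorphism-closed query of least fixed-point logic beyond Datalog. Rudolph and Thomazo (2016) showed that even order-invariant Datalog misses a homomorphism-closed polynomial-time query.

The higher-order case has been studied more recently. Charalambidis et al. (2019) proved that programs of order $k+1$ capture $k$-EXPTIME on *ordered* databases, and Jin and Mathur (2026) obtained a related characterization on ordered structures by recursion schemes. Charalambidis et al. (2025) removed the ordering assumption by using *negation*. Charalambidis et al. (2026) characterized the space classes by linear programs, again with negation.

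These results leave open the power of the basic language on arbitrary databases, which to our knowledge has not been determined at any order above one. The obstacle is that a positive program can list elements of its input but cannot check that they are distinct. Arithmetic on a list with repetitions gives wrong answers. We show that such answers can be made harmless. Our contributions are the following:

- We prove that, for $k\ge1$, Datalog of order $k+1$ expresses exactly the homomorphism-closed queries in $k$-EXPTIME, with no order, negation or inequality.
- We prove a definability theorem for predicates of every type, including those whose arguments are higher-order relations. It also characterizes the extensions by inequality, by universal quantification, and by both.
- We derive homomorphism preservation and positivity theorems for higher-order Datalog with negation. From order three on, homomorphism preservation also holds within the stratified linear fragment.

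## 2 Higher-Order Datalog: Syntax and Semantics

We use the language of Charalambidis et al. (2019), without individual constants.

**Definition 1.** *Predicate types* $\pi$ and *argument types* $\rho$ are given by
$$\pi::=o\mid\rho\to\pi,\qquad \rho::=\iota\mid\pi .$$
The order of $\iota$ is $0$. The order of $\rho_1\to\dots\to\rho_m\to o$, abbreviated $\bar\rho\to o$, is one more than the largest order of a $\rho_j$. The order of $o$ is $1$.

**Definition 2.** *Expressions* are built from typed variables and predicate constants by application. A *literal* is an expression of type $o$ or an equality $X\approx Y$ between variables of type $\iota$. A *rule* has the form
$$p\,X_1\cdots X_m\leftarrow L_1,\dots,L_r ,$$
where the head has type $o$, the $X_j$ are distinct variables, the $L_i$ are literals, and every other variable has type $\iota$. A *program of order $k+1$* is a finite set of rules whose variables have order at most $k$ and whose constants have order at most $k+1$.

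We also consider two optional features. For $F\subseteq\{\not\approx,\forall\}$, an *$F$-program* may use literals $X\not\approx Y$ if ${\not\approx}\in F$, and literals $\forall X.L$ with $X:\iota$ if $\forall\in F$. Ordinary programs are the $\emptyset$-programs.

**Definition 3.** A *domain* is a finite nonempty set $D$. We let $[\![\iota]\!]_D=D$, ordered by equality, and $[\![o]\!]_D=\{0<1\}$. The set $[\![\rho\to\pi]\!]_D$ consists of the monotonic functions from $[\![\rho]\!]_D$ to $[\![\pi]\!]_D$, ordered pointwise.

Variables that occur free only in the body of a rule are existentially quantified over $D$. The meaning of a program is the least fixpoint of its immediate consequence operator. We write $p_D$ for the resulting value of a constant $p$.

## 3 Queries, Maps and Codes

**Definition 4.** A *query* of type $\pi$ is a family $q=(q_D)_D$ with $q_D\in[\![\pi]\!]_D$. A program *defines* $q$ if it has a constant $p$ with $p_D=q_D$ for all $D$. If all arguments of $\pi$ have order at most one, $q$ is a *database query*.

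Thus the input relations and the answer tuple are both passed as arguments. For programs of order at least two, this is equivalent to having input predicates.

Every map between domains induces a logical relation, in the sense of Plotkin (1980).

**Definition 5.** Let $h:D\to E$. Define $\sqsubseteq_h$ between $[\![\rho]\!]_D$ and $[\![\rho]\!]_E$ as follows:

- At type $\iota$, $a\sqsubseteq_h b$ iff $h(a)=b$.
- At type $\bar\rho\to o$, $f\sqsubseteq_h g$ iff $f\,\bar x\le g\,\bar y$ whenever $x_j\sqsubseteq_h y_j$ for all $j$.

A query $q$ is *preserved by $h$* if $q_D\sqsubseteq_h q_E$. An *$F$-map* is a map that is injective if ${\not\approx}\in F$ and surjective if $\forall\in F$.

**Example 1.** For first-order relations, $R\sqsubseteq_h R'$ means $h(R)\subseteq R'$. Hence a database query is preserved by all maps exactly when it is closed under homomorphisms. Non-3-colorability is such a query. At type $((\iota\to o)\to o)\to o$, the query "the argument is true of some singleton" is preserved by all maps, because $\{a\}\sqsubseteq_h\{h(a)\}$. □

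To speak of complexity we need finite descriptions of semantic elements. Let $[n]=\{1,\dots,n\}$.

**Definition 6.** The sets of *codes* over $[n]$ are $C_\iota=[n]$ and $C_{\bar\rho\to o}=\mathcal P(C_{\rho_1}\times\dots\times C_{\rho_m})$. The *value* $v(c)\in[\![\rho]\!]_{[n]}$ of a code is given by $v(i)=i$ and
$$v(T)\,\bar u=1\iff\text{some }\bar c\in T\text{ has }v(c_j)\le u_j\text{ for all }j .$$
The *full code* of an element is given by $i^\sharp=i$ and $u^\sharp=\{\bar c: u\,v(\bar c)=1\}$.

**Lemma 1.** *For every $u\in[\![\rho]\!]_{[n]}$, $v(u^\sharp)=u$.*

Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. A query $q$ is *in $k$-EXPTIME* if, for some $d$, a Turing machine given $n$ and codes $\bar c$ computes $q_{[n]}\,v(\bar c)$ in time $O(\exp_k(n^d))$. A first-order relation is its own code, so for database queries this is the usual notion.

**Lemma 2.** *A query defined by an $F$-program of order $k+1$ is preserved by all $F$-maps and is in $k$-EXPTIME.*

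Both lemmas are proved in Appendix A.

## 4 The Definability Theorem

The main result is that the two conditions of Lemma 2 are also sufficient.

**Theorem 1.** *Let $k\ge1$, let $F\subseteq\{\not\approx,\forall\}$, and let $q$ be a query whose type has order at most $k+1$. The following are equivalent:*

1. *$q$ is defined by an $F$-program of order $k+1$.*
2. *$q$ is preserved by all $F$-maps and is in $k$-EXPTIME.*

The proof is in Appendix B. We describe here the difficulty in the case $F=\emptyset$ and how it is overcome.

Given a list of distinct elements, a program can represent all codes of order at most $k$ and quantify over them. It can therefore guess codes, check them against its arguments, and run the machine for $q$. The check uses only positive information, so the guess may describe less than the actual arguments. This is safe because $q$ is preserved.

The difficulty is in obtaining the list.

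**Example 2.** Suppose a program builds the list $a,b,a,c$ and stores it as a successor relation. This relation contains $(a,c)$. A loop that is meant to verify a condition for every listed element can then go from $a$ directly to $c$, and it succeeds even if the condition fails at $b$. □

Our program therefore does more than append each newly chosen element $b$. It must succeed in the branch where $b$ is appended, and also in every branch where $b$ is *merged* with an element already listed.

If $b$ is new, appending it keeps the list free of repetitions. If $b$ is already listed, merging it with itself changes nothing. So there is always a branch that computes correctly on the real input, and the program is sound whatever happens in the other branches.

Conversely, suppose that $q$ holds, and choose each element of the domain once. Then no branch has a repetition, and every branch ends with an image of the input under some map. The query holds there by preservation, so all branches succeed.

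Branching on equalities and relying on homomorphism closure is an idea from work on existential rules (Rudolph and Thomazo 2015; Bourgaux et al. 2021). Those constructions compute on freshly invented values. Here no values can be invented, and the computation runs on the same elements whose equality is in doubt. The use of higher-order objects as counters goes back to Jones (2001) and Charalambidis et al. (2019).

## 5 Preservation Theorems on Finite Structures

For database queries, Theorem 1 reads as follows.

**Corollary 1.** *For every $k\ge1$, the programs of order $k+1$ with the features on the left define exactly the $k$-EXPTIME database queries with the closure property on the right.*

| Features | Closed under |
|---|---|
| none | homomorphisms |
| $\not\approx$ | injective homomorphisms |
| $\forall$ | surjective homomorphisms |
| $\not\approx$ and $\forall$ | bijective homomorphisms |

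In particular, higher-order Datalog as a whole defines exactly the homomorphism-closed queries of elementary complexity. Second-order Datalog already defines every homomorphism-closed query of least fixed-point logic and of second-order logic, since these logics can be evaluated in EXPTIME.

Every query of Datalog with negation of order $k+1$, under the well-founded semantics, is in $k$-EXPTIME (Charalambidis et al. 2025). This gives the next result.

**Corollary 2.** *Let $k\ge1$. If a database query is defined by a program with negation of order $k+1$ under the well-founded semantics, and is preserved by all $F$-maps, then it is defined by an $F$-program of order $k+1$.*

For $F=\emptyset$ this is a homomorphism preservation theorem. For $F=\{\forall\}$ it is an analogue of Lyndon's positivity theorem. For $F=\{\not\approx,\forall\}$ it says that monotone queries have positive definitions, which fails for first-order logic on finite structures (Ajtai and Gurevich 1987).

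The construction can also respect linearity. Following Charalambidis et al. (2026), a negation-free program is *stratified linear* if its constants can be assigned levels so that, in every rule:

- no constant in the body has a higher level than the head;
- constants inside arguments have a lower level than the head;
- at most one occurrence in the body has the level of the head.

**Theorem 2.** *Let $k\ge2$. Every homomorphism-closed database query computable in space $O(\exp_{k-1}(n^d))$, for some $d$, is defined by a stratified linear $\emptyset$-program of order $k+1$.*

The proof is in Appendix C. Charalambidis et al. (2026) show that stratified linear programs with negation of order $k+1$ define only queries in $(k-1)$-EXPSPACE. Hence, for $k\ge2$, negation can be eliminated from those that are homomorphism-closed, keeping both the order and linearity.

## 6 What Do Order and Negation Add?

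From order two on, they add nothing for homomorphism-closed queries. At order one, Feder and Vardi (2003) showed that negated *input* atoms and inequality can be eliminated from homomorphism-closed Datalog programs. The theorem of Dawar and Kreutzer shows that general negation cannot be eliminated there. It also shows that the hypothesis $k\ge1$ in Theorem 1 is necessary.

The characterization also complements those for existential rules. These rules capture the recursively enumerable homomorphism-closed queries (Rudolph and Thomazo 2015). Rule sets with terminating standard chase capture the decidable ones, although membership in that fragment is undecidable (Bourgaux et al. 2021). Higher-order Datalog gives a language for each exponential level in which membership is a type check.

Two questions remain. We do not know whether Theorem 2 holds for $k=1$, that is, for PSPACE. Our branching is not linear, and we linearize it with a parameter of order two. We also do not know what is definable when equality is removed from the language.

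## Appendix A: Proofs of Section 3

*Proof of Lemma 1.* We use induction on the type. The case $\iota$ is immediate. If $v(u^\sharp)\,\bar w=1$, then $u\,v(\bar c)=1$ for some $\bar c$ with $v(\bar c)\le\bar w$, so $u\,\bar w=1$ by monotonicity. Conversely, if $u\,\bar w=1$, the induction hypothesis gives $(w_1^\sharp,\dots,w_m^\sharp)\in u^\sharp$ and hence $v(u^\sharp)\,\bar w=1$. □

*Proof of Lemma 2.* Let $h:D\to E$ be an $F$-map. Let $I_t$ and $J_t$ be the $t$-th iterates of the immediate consequence operator over $D$ and $E$. We show that $I_t(p)\sqsubseteq_h J_t(p)$ for all $p$. For $t=0$, the left side is constantly $0$.

Assume the claim for $t$. By Definition 5, applying related functions to related arguments gives related results. So every expression has related values under related assignments. Suppose that a rule derives $p\,\bar x$ over $D$, and that $\bar x\sqsubseteq_h\bar y$. Map the values of its existential variables by $h$. Then true expressions and equalities remain true. Inequalities remain true when $h$ is injective, and universal literals remain true when $h$ is surjective. So the rule derives $p\,\bar y$ over $E$. Both iterations stabilize, which proves preservation.

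The time bound is the bottom-up estimate of Charalambidis et al. (2019). A type of order $j$ has at most $\exp_j(n^{O(1)})$ codes and, by Lemma 1, at most that many elements. So the tables of all constants together have at most $N=\exp_k(n^{O(1)})$ entries. Listing the elements, decoding the input and performing one iteration each take time polynomial in $N$. There are at most $N+1$ iterations. □

## Appendix B: Proofs of Section 4

By Lemma 2, it remains to prove that (2) implies (1). Fix $k$, $F$ and a query $q$ of type $\rho_1\to\dots\to\rho_r\to o$ satisfying (2).

### B.1 A notation for programs

We use typed *terms* with two kinds of variables. *Ordinary* variables have order at most $k$. *Recursion* variables have predicate types of order at most $k+1$. Terms are formed by:

- application, and $\lambda$-abstraction of an ordinary variable from a term of predicate type;
- $\top,\bot,\wedge,\vee,\approx$, existential quantification over $\iota$, and the features in $F$;
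- $\mathsf{rec}\ p_1=M_1,\dots,p_l=M_l\ \mathsf{in}\ N$, which binds recursion variables to the least solution of the equations.

We write $\mu p.M$ for $\mathsf{rec}\ p=M\ \mathsf{in}\ p$.

**Lemma 3.** *Every closed term of predicate type denotes a query defined by an $F$-program of order $k+1$.*

*Proof.* This is lambda lifting (Johnsson 1985). Rename the bound variables apart. For a subterm $M$, let $\bar V$ list the ordinary variables in scope, and translate $M$ to an expression $t(M)$.

Ordinary variables translate to themselves, and $t(M\,N)=t(M)\,t(N)$. A recursion variable $p$ translates to $c_p\bar V_0$, where $c_p$ is a fresh constant and $\bar V_0$ lists the ordinary variables in scope at its binder. Every other subterm translates to $c_M\bar V$, where $c_M$ is fresh and has the following rules. Here $\bar Y$ supplies any remaining arguments.

| $M$ | Rules |
|---|---|
| $\lambda X.N$ | $c_M\bar V X\bar Y\leftarrow t(N)\bar Y$ |
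| $N\wedge N'$ | $c_M\bar V\leftarrow t(N),t(N')$ |
| $N\vee N'$ | $c_M\bar V\leftarrow t(N)$ and $c_M\bar V\leftarrow t(N')$ |
| $\exists X.N$ | $c_M\bar V\leftarrow t(N)$ |
| $\forall X.N$ | $c_M\bar V\leftarrow\forall X.t(N)$ |
| $\mathsf{rec}\dots\mathsf{in}\ N$ | $c_{p_i}\bar V\bar Y\leftarrow t(M_i)\bar Y$ and $c_M\bar V\bar Y\leftarrow t(N)\bar Y$ |

An equality or inequality is its own rule body, $\top$ has an empty body, and $\bot$ has no rule. For the whole term $M$, add $\mathit{goal}\,\bar Y\leftarrow t(M)\bar Y$. All variables in these rules have order at most $k$.

A simultaneous least fixpoint can be computed one block at a time, as a function of the remaining blocks (Bekić 1984). Solve the equations from the innermost subterms outwards. Calls to $c_p$ never change $\bar V_0$, so its least fixpoint is computed separately for each value of $\bar V_0$. Thus $t(M)$ has the value of $M$ for every subterm. □

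### B.2 Computing with a list of distinct elements

The terms below may contain three free variables $A:\iota$, $Z:\iota$ and $S:\iota\to\iota\to o$. For an injection $e:[n]\to D$, the *list of $e$* is the assignment
$$A=e(1),\qquad Z=e(n),\qquad S=\{(e(i),e(i+1)):1\le i<n\}.$$
Sections B.2 to B.4 make claims only about evaluation at such lists.

A *sort* $s$ is a finite tuple of types of order at most $k$, and $C_s$ is the product of their sets of codes. We order $[n]$ as usual and tuples lexicographically. Sets of codes are ordered as binary numbers, with larger members as the more significant bits.

A code of type $\iota$ is represented by an individual, and a tuple by concatenating representations. A code of type $s\to o$ is represented by a pair $X=(X^+,X^-)$ of predicates on representations of sort $s$. This does not change the order of types. We use single letters for the resulting tuples of variables.

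**Lemma 4.** *For every sort $s$ there are terms $\mathsf{eq}_s,\mathsf{lt}_s$ and term constructors $\exists^sX.\varphi$ and $\forall^sX.\varphi$, using no feature of $F$, with the following property. For every injection $e$, the codes $c\in C_s$ have representations $\ulcorner c\urcorner$ such that:*

1. *$\mathsf{eq}_s$ and $\mathsf{lt}_s$ compute equality and the strict order on represented codes.*
2. *For every $\varphi$ and all values of its other variables, $\exists^sX.\varphi$ holds iff $\varphi$ holds at some $X=\ulcorner c\urcorner$. Likewise, $\forall^sX.\varphi$ holds iff $\varphi$ holds at all of them.*
3. *$\ulcorner i\urcorner=e(i)$. For a set code $T$ with $\ulcorner T\urcorner=(T^+,T^-)$, we have $T^+\ulcorner c\urcorner=1$ iff $c\in T$, and $T^-\ulcorner c\urcorner=1$ iff $c\notin T$.*

*Proof.* We use induction on types. For $\iota$, let $\mathsf{eq}$ be $\approx$ and put
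$$\begin{aligned}
\mathsf{lt}\,X\,Y&=\big(\mu p.\lambda U.\ S\,U\,Y\vee\exists W.(S\,U\,W\wedge p\,W)\big)\,X,\\
\exists^\iota X.\varphi&=\big(\mu p.\lambda X.\ \varphi\vee\exists Y.(S\,X\,Y\wedge p\,Y)\big)\,A,\\
\forall^\iota X.\varphi&=\big(\mu p.\lambda X.\ \varphi\wedge(X\approx Z\vee\exists Y.(S\,X\,Y\wedge p\,Y))\big)\,A .
\end{aligned}$$
Since $e$ is injective, $S$ is a simple path from $A$ to $Z$, and the claims follow.

For tuples, use componentwise equality, lexicographic comparison and nested quantifiers. For the empty tuple, $\mathsf{eq}=\top$, $\mathsf{lt}=\bot$, and both quantifiers return $\varphi$. We write $\mathsf{le}$ for the disjunction of $\mathsf{lt}$ and $\mathsf{eq}$.

Now consider $s\to o$. Let $\delta_c$ be the value of $\mathsf{eq}_s\ulcorner c\urcorner$, and set
$$\ulcorner T\urcorner=\Big(\bigvee_{c\in T}\delta_c,\ \bigvee_{c\notin T}\delta_c\Big).$$
Claim 3 follows from claim 1 for $s$. Write $\{I:\psi\}$ for $\lambda J.\exists^sI.(\psi\wedge\mathsf{eq}_s\,I\,J)$. Its value is the join of those $\delta_c$ for which $\psi$ holds at $I=\ulcorner c\urcorner$. Define
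$$\begin{aligned}
\mathit{same}(I)&=(X^+I\wedge Y^+I)\vee(X^-I\wedge Y^-I),\\
\mathsf{eq}\,X\,Y&=\forall^sI.\,\mathit{same}(I),\\
\mathsf{lt}\,X\,Y&=\exists^sI.\big(X^-I\wedge Y^+I\wedge\forall^sJ.(\mathsf{le}_s\,J\,I\vee\mathit{same}(J))\big).
\end{aligned}$$
These terms satisfy claim 1. For the quantifiers, define binary increment:
$$\begin{aligned}
\mathit{flip}(I)&=\forall^sJ.(\mathsf{le}_s\,I\,J\vee X^+J),\\
\mathit{keep}(I)&=\exists^sJ.(\mathsf{lt}_s\,J\,I\wedge X^-J),\\
(\mathsf{inc}\,X)^+&=\{I:(X^+I\wedge\mathit{keep}(I))\vee(X^-I\wedge\mathit{flip}(I))\},\\
(\mathsf{inc}\,X)^-&=\{I:(X^-I\wedge\mathit{keep}(I))\vee(X^+I\wedge\mathit{flip}(I))\}.
\end{aligned}$$
Let $\mathsf{zero}=(\{I:\bot\},\{I:\top\})$ and $\mathsf{top}\,X=\forall^sI.X^+I$. Then $\mathsf{zero}$ is exactly $\ulcorner\emptyset\urcorner$. Also, $\mathsf{inc}\ulcorner T\urcorner$ is exactly the representation of the cyclic successor of $T$, and $\mathsf{top}$ recognizes the greatest code. Hence the following terms satisfy claim 2:
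$$\begin{aligned}
\exists^{s\to o}X.\varphi&=\big(\mu p.\lambda X.\ \varphi\vee p\,(\mathsf{inc}\,X)\big)\,\mathsf{zero},\\
\forall^{s\to o}X.\varphi&=\big(\mu p.\lambda X.\ \varphi\wedge(\mathsf{top}\,X\vee p\,(\mathsf{inc}\,X))\big)\,\mathsf{zero}.
\end{aligned}$$
All ordinary variables used have order at most $k$, so each $p$ has order at most $k+1$. □

### B.3 Evaluating the query on codes

We use the following classical result (Papadimitriou 1985; Immerman 1987; Grädel 1992).

**Fact.** *Every polynomial-time class of ordered finite structures with at least two elements is defined by a first-order Datalog program that may use negated input atoms and the relations minimum, maximum and successor. If the class is decidable in logarithmic space, the program can be chosen with at most one derived atom in each rule body.*

**Lemma 5.** *There is a term $\mathsf{acc}$ such that $\mathsf{acc}\ulcorner\bar c\urcorner=q_{[n]}\,v(\bar c)$ at the list of every injection $e:[n]\to D$.*

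*Proof.* Let $q$ be computable in time $O(\exp_k(n^d))$, with $d\ge1$. Put $\sigma_1=\iota^d\to o$ and $\sigma_{j+1}=\sigma_j\to o$. Then $\sigma_k$ has order $k$ and has $\exp_k(n^d)$ codes. Let $\Theta$ be the closure of $\{\sigma_k,\rho_1,\dots,\rho_r\}$ under taking argument types.

Form a structure $\mathfrak B(n,\bar c)$ whose universe is the disjoint union of the sets $C_\rho$ for $\rho\in\Theta$. It has a unary relation for each part, a membership relation for each predicate type, and a singleton relation for each $c_j$. Order the parts in a fixed way, and order each part as in Section B.2.

The structure has at least $\exp_k(n^d)$ elements. So a polynomial-time machine can read $n$ and $\bar c$ from it and compute $q_{[n]}\,v(\bar c)$. The Fact gives a Datalog program $\Pi$ that agrees with this machine on all these structures.

Assign types from $\Theta$ to the variables of each rule of $\Pi$ in all possible ways, and split its derived predicates accordingly. Under such an assignment, each input literal is expressible on representations:

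- Membership in a part is a constant truth value.
- Set membership and its negation are given by $X^+$ and $X^-$.
- Equality, order, the singleton relations and their negations are given by $\mathsf{eq}$ and $\mathsf{lt}$. The singleton relations are compared with the arguments of $\mathsf{acc}$.
- The minimum of a part is given by $\forall^\rho J.\,\mathsf{le}\,I\,J$, and the maximum dually.
- The successor within a part is given by $\mathsf{lt}\,I\,J\wedge\forall^\rho K.(\mathsf{le}\,K\,I\vee\mathsf{le}\,J\,K)$. Between consecutive parts, it links the maximum of one to the minimum of the next.

For each derived predicate introduce a recursion variable. Its equation is the disjunction of its rule bodies, with the rule variables quantified by $\exists^\rho$ and the head arguments matched by $\mathsf{eq}$.

By Lemma 4 and induction on $t$, the $t$-th iterate of these equations agrees on representations with the $t$-th iterate of $\Pi$. Let $\mathsf{acc}$ return the value of the goal predicate. □

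### B.4 Matching codes against arguments

Let $R\subseteq D\times[n]$. We read $(a,i)\in R$ as "$a$ is assigned to position $i$". By induction on types, we define a relation $c\preceq x$ between codes and elements over $D$, together with sets $U(c)$ of elements over $D$.

- At type $\iota$, $i\preceq a$ iff $(a,i)\in R$, and $U(i)=\{a:(a,i)\in R\}$.
- At type $\bar\rho\to o$, $T\preceq x$ iff for every $\bar c\in T$ there are $y_j\in U(c_j)$ with $x\,\bar y=1$.
- At the same type, $U(T)=\{T^\uparrow\}$, where $T^\uparrow\bar y=1$ iff some $\bar c\in T$ has $c_j\preceq y_j$ for all $j$.

The relation $c\preceq x$ is upward closed in $x$, so $T^\uparrow$ is monotonic. The next two lemmas describe $\preceq$ in the two cases that we need.

**Lemma 6.** *Let $e:[n]\to D$ and $R=\{(e(i),i):i\in[n]\}$.*

1. *If $c\preceq x$, then $v(c)\sqsubseteq_e x$.*
2. *If $v(c)\le u$ and $u\sqsubseteq_e y$, then every element of $U(c)$ is at most $y$.*

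*Proof.* We use simultaneous induction on the type. Both claims are immediate at $\iota$.

For claim 1, let $T\preceq x$, $\bar u\sqsubseteq_e\bar y$ and $v(T)\,\bar u=1$. Choose $\bar c\in T$ with $v(\bar c)\le\bar u$. There are $y'_j\in U(c_j)$ with $x\,\bar y'=1$. Claim 2 gives $\bar y'\le\bar y$, so $x\,\bar y=1$.

For claim 2, let $v(T)\le u\sqsubseteq_e y$ and $T^\uparrow\bar z=1$. Choose $\bar c\in T$ with $c_j\preceq z_j$ for all $j$. Claim 1 gives $v(\bar c)\sqsubseteq_e\bar z$. Since $u\,v(\bar c)\ge v(T)\,v(\bar c)=1$, we obtain $y\,\bar z=1$. □

**Lemma 7.** *Let $R$ be the graph of a map $g:D\to[n]$.*

1. *For every $x$ there is a code $c$ with $c\preceq x$ and $x\sqsubseteq_g v(c)$.*
2. *If $x\sqsubseteq_g u$, then $x\le y$ for some $y\in U(u^\sharp)$.*

*Proof.* We again use simultaneous induction. At $\iota$, take $c=g(x)$ and $y=x$.

For claim 1, let $T$ consist of all $\bar c$ such that $x\,\bar y=1$ for some $y_j\in U(c_j)$. Then $T\preceq x$. Suppose that $\bar z\sqsubseteq_g\bar u$ and $x\,\bar z=1$. Claim 2 gives $y_j\in U(u_j^\sharp)$ with $z_j\le y_j$. Thus $x\,\bar y=1$, so $(u_1^\sharp,\dots,u_m^\sharp)\in T$. By Lemma 1, $v(T)\,\bar u=1$.

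For claim 2, let $x\sqsubseteq_g u$ and $x\,\bar z=1$. Claim 1 gives codes $c_j\preceq z_j$ with $z_j\sqsubseteq_g v(c_j)$. Then $u\,v(\bar c)=1$, so $\bar c\in u^\sharp$ and $(u^\sharp)^\uparrow\bar z=1$. □

A *position* is a pair $(e,R)$, where $e:[n]\to D$ is injective and $R\subseteq D\times[n]$. To evaluate a term at a position, use the list of $e$, and give a further variable $G:\iota\to\iota\to o$ the value $\{(a,e(i)):(a,i)\in R\}$.

Define $\mathsf{match}_\iota\,C\,X=G\,X\,C$. For $\pi=\bar\rho\to o$, define
$$\begin{aligned}
\mathsf{up}_\pi\,C&=\lambda\bar Y.\ \exists^{\bar\rho}I.\Big(C^+I\wedge\bigwedge_j\mathsf{match}_{\rho_j}\,I_j\,Y_j\Big),\\
\mathsf{match}_\pi\,C\,X&=\forall^{\bar\rho}I.\Big(C^-I\vee\exists(Y_j)_{\rho_j=\iota}.\big(X\,W_1\cdots W_m\wedge\bigwedge_{\rho_j=\iota}G\,Y_j\,I_j\big)\Big).
\end{aligned}$$
Here $W_j$ is $Y_j$ if $\rho_j=\iota$, and is $\mathsf{up}_{\rho_j}I_j$ otherwise. These terms transcribe the definitions above. By Lemma 4 and induction on types, at every position $\mathsf{up}\ulcorner T\urcorner=T^\uparrow$, and $\mathsf{match}\ulcorner c\urcorner x=1$ iff $c\preceq x$.

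Let $\mathsf{cover}$ be $\forall Y.\exists W.\,G\,Y\,W$ if $\forall\in F$, and $\top$ otherwise. With $X_1,\dots,X_r$ standing for the arguments of $q$, put
$$\mathsf{test}=\mathsf{cover}\wedge\exists^{(\rho_1,\dots,\rho_r)}C.\Big(\mathsf{acc}\,C\wedge\bigwedge_j\mathsf{match}_{\rho_j}\,C_j\,X_j\Big).$$

**Lemma 8.** *Evaluate $\mathsf{test}$ at a position $(e,R)$, with $\bar X=\bar x$.*

1. *If $R=\{(e(i),i):i\in[n]\}$ and $\mathsf{test}$ holds, then $q_D\,\bar x=1$.*
2. *If $R$ is the graph of an $F$-map $g:D\to[n]$ and $q_D\,\bar x=1$, then $\mathsf{test}$ holds.*

*Proof.* In case 1, Lemmas 5 and 6 give codes with $q_{[n]}\,v(\bar c)=1$ and $v(\bar c)\sqsubseteq_e\bar x$. The map $e$ is injective. If $\forall\in F$, it is also surjective, because $\mathsf{cover}$ holds. So $e$ is an $F$-map, and preservation gives $q_D\,\bar x=1$.

In case 2, $\mathsf{cover}$ holds because $g$ is total. Lemma 7 gives codes with $c_j\preceq x_j$ and $\bar x\sqsubseteq_g v(\bar c)$. Preservation gives $q_{[n]}\,v(\bar c)=1$, so $\mathsf{acc}\ulcorner\bar c\urcorner$ holds. □

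### B.5 Building the list

For a binary relation term $H$, write $H[U,W]$ for $\lambda XY.\,H\,X\,Y\vee(X\approx U\wedge Y\approx W)$. Write $\varnothing$ for $\lambda XY.\bot$. Define
$$\mathsf{guard}=\begin{cases}\forall^\iota W.\ B\not\approx W&\text{if }{\not\approx}\in F,\\ \forall^\iota W.\ p\ A\ Z\ S\ G[B,W]&\text{otherwise,}\end{cases}$$
$$\begin{aligned}
\mathsf{play}&=\mu p.\lambda AZSG.\ \mathsf{test}\vee\exists B.\big(p\ A\ B\ S[Z,B]\ G[B,B]\ \wedge\ \mathsf{guard}\big),\\
Q&=\lambda\bar X.\ \exists A.\ \mathsf{play}\ A\ A\ \varnothing\ \varnothing[A,A].
\end{aligned}$$
The variables $S$ and $G$ have order one, which is permitted because $k\ge1$. By Lemma 3, it suffices to show that $Q$ denotes $q$. Fix $D$ and $\bar x$.

Consider a position $(e,R)$ and a value $b$ of $B$. If $b$ is outside the range of $e$, the first recursive call is at the *appended* position. This position extends $e$ by $e(n+1)=b$ and adds $(b,n+1)$ to $R$. When ${\not\approx}\notin F$, Lemma 4 shows that the guard is the conjunction of the calls at the *merged* positions $(e,R\cup\{(b,i)\})$ for $i\in[n]$. The initial call in $Q$ is at a position with $n=1$ and $R=\{(e(1),1)\}$.

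*Soundness.* Call a position *exact* if $R=\{(e(i),i):i\in[n]\}$. Let $p_t$ be the $t$-th iterate of the equation for $\mathsf{play}$. We show by induction on $t$ that, if $p_t$ holds at an exact position, then $q_D\,\bar x=1$.

The case $t=0$ is vacuous. Suppose that $p_{t+1}$ holds at an exact position $(e,R)$. If $\mathsf{test}$ holds, apply Lemma 8(1). Otherwise the second disjunct has a witness $b$.

- If $b$ is outside the range of $e$, then $p_t$ holds at the appended position, which is exact.
- If $b=e(i)$, the inequality guard would fail, so ${\not\approx}\notin F$. The guard then says that $p_t$ holds at $(e,R\cup\{(b,i)\})$. This is $(e,R)$ itself.

In both cases the induction hypothesis applies. Initial positions are exact, so $Q\,\bar x=1$ implies $q_D\,\bar x=1$.

*Completeness.* Assume $q_D\,\bar x=1$. Call a position *good* if $R$ is the graph of a map $g:D_0\to[n]$ such that $D_0\subseteq D$ contains the range of $e$ and $g(e(i))=i$ for all $i$. If ${\not\approx}\in F$, we also require $D_0$ to equal the range of $e$. We show by induction on $|D\setminus D_0|$ that $\mathsf{play}$ holds at every good position.

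If $D_0=D$, then $g$ is surjective, and it is injective when ${\not\approx}\in F$. So $g$ is an $F$-map, and Lemma 8(2) applies.

Otherwise choose $b\in D\setminus D_0$. The appended position is good and has a larger $D_0$, so the first call succeeds. If ${\not\approx}\in F$, the guard holds because $b$ is outside the range of $e$. If ${\not\approx}\notin F$, every merged position is good and has a larger $D_0$, so the guard holds by induction.

Initial positions are good, so $Q\,\bar x=1$. This completes the proof of Theorem 1. □

## Appendix C: Proofs of Section 5

*Proof of Theorem 2.* Take $F=\emptyset$. Call a term *linear* if the following two conditions hold:

- no recursion variable occurs free in the argument of an application;
- in each conjunction, at most one conjunct has a free recursion variable.

Lemma 3 translates linear terms to stratified linear programs. To see this, take as levels the strongly connected components of the dependency graph, in topological order. The constants that translate a subterm without free recursion variables depend only on constants introduced inside that subterm. They therefore lie below the head of the enclosing rule. This covers every argument and all but at most one literal of each body. The remaining literal has at most one constant outside its arguments.

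The terms of Lemma 4 are linear. The constructor $\exists^s$ preserves linearity. The constructor $\forall^s$ preserves it when its body has no free recursion variable.

A computation in space $O(\exp_{k-1}(n^d))$ uses space logarithmic in the size of $\mathfrak B(n,\bar c)$. So in Lemma 5 we may use the second part of the Fact, and $\mathsf{acc}$ is then linear. It follows that $\mathsf{test}$ is linear and has no free recursion variable.

It remains to replace $\mathsf{play}$. Its type has order two. Since $k\ge2$, we may use an *ordinary* variable $P$ of this type. Let $\mathsf{step}$ be the operator whose least fixpoint is $\mathsf{play}$:
$$\mathsf{step}=\lambda P.\lambda AZSG.\ \mathsf{test}\vee\exists B.\big(P\ A\ B\ S[Z,B]\ G[B,B]\wedge\forall^\iota W.\ P\ A\ Z\ S\ G[B,W]\big).$$
This term is linear and has no free recursion variable. Define
$$Q'=\lambda\bar X.\Big(\mu p.\lambda P.\ \big(\exists A.\ P\ A\ A\ \varnothing\ \varnothing[A,A]\big)\vee p\,(\mathsf{step}\,P)\Big)\,(\lambda AZSG.\bot).$$
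The term $Q'$ is linear. It holds exactly when some finite iterate of $\mathsf{step}$, starting from the least element, holds at an initial position. The semantic domains are finite, so this is equivalent to $\mathsf{play}$ holding at an initial position. Hence $Q'$ denotes the same query as $Q$, which is $q$ by Section B.5. □
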